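# Turning Δ¹₁ sets into clopen sets by least winning moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoriades proved that a $\Delta^1_1$ subset of a recursively presented Polish space becomes effectively clopen in a finer Polish topology, presented recursively in Kleene's $\mathcal O$ and having the same relativized $\Delta^1_1$ sets. We give a short proof directly from the definition of $\Delta^1_1$. To each point we attach the table of least winning moves in a game that has no infinite play. The tables form a closed set, which carries the new topology. The same argument gives one topology and one parameter for all $\Delta^1_1$ sets at once.

## 1. Introduction

Every Borel subset of a Polish space is clopen in a finer Polish topology with the same Borel sets [3, 13.1]. The following effective version is the main theorem of [2]. We write $\mathcal N=\omega^\omega$.

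**Theorem 1** (Gregoriades [2, Theorem 2.1]). *Let $(X,d)$ be a recursively presented complete metric space with topology $\mathcal T$, and let $A\subseteq X$ be $\Delta^1_1$. There are $\varepsilon\in\mathcal N$ recursive in $\mathcal O$ and a Polish topology $\mathcal T_\infty\supseteq\mathcal T$, with a compatible complete metric $d_\infty$, such that for all $B\subseteq X$ and $\alpha\in\mathcal N$:*

1. *$(X,d_\infty)$ is $\varepsilon$-recursively presented;*
2. *$A$ is $\Delta^0_1(\varepsilon)$ in $(X,d_\infty)$;*
3. *if $B$ is $\Delta^1_1(\alpha)$ in $(X,d)$, then $B$ is $\Delta^1_1(\varepsilon,\alpha)$ in $(X,d_\infty)$;*
4. *if $B$ is $\Delta^1_1(\varepsilon,\alpha)$ in $(X,d_\infty)$, then $B$ is $\Delta^1_1(\varepsilon,\alpha)$ in $(X,d)$.*

### Previous proofs

The proof in [2] is the simplest proof of the full statement known to me. It rests on two substantial theorems from Moschovakis's book.

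* **(a)** Every $\Delta^1_1$ set is an injective recursive image of a $\Pi^0_1$ subset of $\mathcal N$ [5, 4A.7]. The standard proofs use either the boundedness theorem and comparison of well-orderings, or the Suslin–Kleene theorem and Borel codes.
* **(b)** Injective $\Delta^1_1$-recursive images of $\Delta^1_1$ sets are $\Delta^1_1$ [5, 4D.7]. This relies on the theorem on restricted quantification.

Gregoriades applies (a) to $A$ and to its complement, presents the two resulting spaces, and takes their sum. He then uses (a) and (b) to obtain (3) and (4).

There are related results with different conclusions. Louveau showed that the topology generated by all $\Delta^1_1$ sets is Polish. Sami [6] gives a short proof of this by transfinite induction, using the fact that the hyperarithmetical hierarchy exhausts $\Delta^1_1$. Kechris and Wolman [4] make a $\Delta^1_1$ subset of $\mathcal N$ clopen in a Polish topology with a uniformly $\Delta^1_1$ basis and a $\Delta^1_1$ complete metric.

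### What is new

We prove Theorem 1 in full without (a) or (b). The proof also uses no Borel codes, boundedness, separation theorem, Kleene recursion theorem or restricted quantification. There are two simplifications.

* A single $\Pi^0_1$ condition, $(\ast)$ below, does the work of (a). It is written down directly from $\Sigma^1_1$ definitions of $A$ and $X\setminus A$, and it treats both sets together.
* We transfer $\Sigma^1_1$ sets instead of $\Delta^1_1$ sets. One existential quantifier then does the work of (b), and shows that the two spaces even have the same $\Sigma^1_1(\varepsilon,\alpha)$ sets.

As a by-product, Section 4 shows that $\varepsilon$ and $d_\infty$ can be chosen independently of $A$.

The ingredients are classical. The game is the one Blackwell [1] used to prove the reduction theorem for coanalytic sets, and it is solved by backward induction. Unique labellings of well-founded trees are familiar as evaluation maps of Borel codes [7, V.3]. Recording least witnesses is the usual way to turn a $\Pi^0_2$ condition into a $\Pi^0_1$ condition. Step 1 reproves a standard fact [5, 3E.6], and Step 4 uses leftmost branches as in [2]. The contribution is to use the solution of Blackwell's game as the coordinates of the new topology.

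## 2. Conventions

An *$\varepsilon$-recursive presentation* of a complete metric space is a dense sequence $(r_i)$ for which the relations $d(r_i,r_j)<q$ and $d(r_i,r_j)\le q$, with $q$ rational, are recursive in $\varepsilon$. List effectively the open balls $N_k$ with centre $c_k$ among the $r_i$ and rational radius $\rho_k>0$.

The $\Sigma^0_1(\varepsilon)$ sets are the $\varepsilon$-recursively enumerable unions of such balls; in product spaces we use products of balls. Their complements are the $\Pi^0_1(\varepsilon)$ sets. The $\Sigma^1_1(\varepsilon)$ sets are the projections of $\Pi^0_1(\varepsilon)$ sets along $\mathcal N$. A set is $\Delta^0_1(\varepsilon)$, respectively $\Delta^1_1(\varepsilon)$, if it and its complement are $\Sigma^0_1(\varepsilon)$, respectively $\Sigma^1_1(\varepsilon)$.

A map $h$ from a set $F\subseteq\mathcal N$ into a presented space is *$\varepsilon$-recursive* if the relation $h(\xi)\in N_k$ agrees on $F\times\omega$ with a $\Sigma^0_1(\varepsilon)$ relation. Such a map is continuous.

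A *tree* is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. *Branch* means infinite branch. We write $um$ for the sequence $u$ followed by the number $m$.

We use the elementary closure properties of these classes, such as closure of $\Sigma^1_1$ under conjunction and $\exists^{\mathcal N}$. Otherwise we quote only two facts of Kleene.

* **Normal form.** If $P\subseteq\mathcal N$ is $\Sigma^1_1$, there are trees $S_\gamma$, with the relation $u\in S_\gamma$ recursive, such that $\gamma\in P$ if and only if $S_\gamma$ has a branch [5, 4A.1].
* **Completeness of $\mathcal O$.** Every $\Sigma^1_1$ subset of $\omega$ is recursive in $\mathcal O$. As in [2], this is used only to bound the parameter.

We record one routine consequence of the definitions.

**Lemma 2.** *Let $Y$ be $\varepsilon$-recursively presented, let $F\subseteq\mathcal N$ be $\Pi^0_1(\varepsilon)$, and let $h:F\to Y$ be an $\varepsilon$-recursive surjection. Then $B\subseteq Y$ is $\Sigma^1_1(\varepsilon,\alpha)$ if and only if $h^{-1}[B]$ is $\Sigma^1_1(\varepsilon,\alpha)$ in $\mathcal N$.*

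*Proof.* Suppose $B=\{y:\exists\beta\ (y,\beta)\notin U\}$ with $U\in\Sigma^0_1(\varepsilon,\alpha)$. The relation $(h(\xi),\beta)\in U$ agrees on $F\times\mathcal N$ with a $\Sigma^0_1(\varepsilon,\alpha)$ relation $V$. Hence $h^{-1}[B]=\{\xi\in F:\exists\beta\ (\xi,\beta)\notin V\}$ is $\Sigma^1_1(\varepsilon,\alpha)$.

For the converse, note that $h(\xi)\ne y$ if and only if there are $k,l$ with $h(\xi)\in N_k$, $y\in N_l$ and $d(c_k,c_l)>\rho_k+\rho_l$. So the graph of $h$ is $\Pi^0_1(\varepsilon)$. Now use
$$y\in B\iff\exists\xi\,\big[\xi\in h^{-1}[B]\ \text{ and }\ h(\xi)=y\big].\qquad\square$$

## 3. Proof of Theorem 1

### Step 1. Name the points

*Claim. There are a $\Pi^0_1$ set $E\subseteq\mathcal N$ and a recursive bijection $\pi:E\to X$.*

Write $l\prec k$ if $d(c_l,c_k)+2\rho_l<\rho_k$. This relation is recursive, and it implies $\overline{N_l}\subseteq N_k$ and $\rho_l<\rho_k/2$. If $x\in N_k$, then $l\prec k$ holds for every sufficiently small ball $N_l$ containing $x$: it suffices that $3\rho_l<\rho_k-d(x,c_k)$.

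Call $\gamma\in\mathcal N$ a *chain* if $\gamma(n+1)\prec\gamma(n)$ for all $n$. By completeness, $\bigcap_nN_{\gamma(n)}$ then consists of one point $\pi(\gamma)$. The map $\pi$ is recursive on the set of chains, since
$$\pi(\gamma)\in N_k\iff\exists n\ \gamma(n)\prec k.$$

For $x\in X$, define $\gamma_x(n)$ to be the least $k$ such that $x\in N_k$ and, if $n>0$, $k\prec\gamma_x(n-1)$. Then $\gamma_x$ is a chain and $\pi(\gamma_x)=x$. So $\pi$ maps $E=\{\gamma_x:x\in X\}$ bijectively onto $X$. Moreover, $\gamma\in E$ if and only if $\gamma$ is a chain and
$$\forall n\ \forall k<\gamma(n)\ \big[\,(n=0\ \text{ or }\ k\prec\gamma(n-1))\ \Rightarrow\ \pi(\gamma)\notin N_k\,\big].$$
This is a $\Pi^0_1$ condition. From now on $\pi$ is restricted to $E$.

### Step 2. Compare two trees

Let $S$ and $S'$ be trees, at most one of which has a branch. Two players alternately play natural numbers. The moves of the first must form a sequence in $S$, and those of the second a sequence in $S'$. A player who cannot move loses. The legal positions form the tree
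$$G=\{u\in\omega^{<\omega}:(u_0,u_2,\dots)\in S\ \text{ and }\ (u_1,u_3,\dots)\in S'\}.$$
It has no branch, since a branch of $G$ would give branches of both $S$ and $S'$.

A *table* for $(S,S')$ is a function $\sigma:\omega^{<\omega}\to\omega$ such that, for all $u$ and $n$,
$$\sigma(u)=n+1\iff n\text{ is the least }m\text{ such that }um\in G\text{ and }\sigma(um)=0.\tag{$*$}$$
Thus $\sigma(u)=0$ exactly when there is no such $m$. Informally, the value $0$ says that the player to move loses, and the value $n+1$ says that $n$ is that player's least winning move.

*Claim. There is exactly one table $\sigma$. If $S$ has a branch, then $\sigma(\emptyset)>0$. If $S'$ has a branch, then $\sigma(\emptyset)=0$.*

Condition $(\ast)$ defines $\sigma(u)$ from the values $\sigma(um)$ with $um\in G$. Since $G$ is well-founded, this recursion has exactly one solution.

Call $u\in G$ *safe* if the moves made so far by the player whose turn it is form an initial segment of a branch of that player's tree. We show that $\sigma(u)>0$ for every safe $u$.

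Suppose that $u$ is safe and $\sigma(u)=0$. Let $m$ be the next entry of such a branch. Then $um\in G$, so $\sigma(u)=0$ forces $\sigma(um)=n+1$ for some $n$. By $(\ast)$, we have $umn\in G$ and $\sigma(umn)=0$. The position $umn$ is again safe. Repeating this produces a branch of $G$, a contradiction.

If $S$ has a branch, then $\emptyset$ is safe, so $\sigma(\emptyset)>0$. If $S'$ has a branch, then every position of length one in $G$ is safe and so has a positive value. Hence $\sigma(\emptyset)=0$. This proves the claim.

### Step 3. Attach to each name its table

By Lemma 2, the sets $\pi^{-1}[A]$ and $\pi^{-1}[X\setminus A]$ are $\Sigma^1_1$. Let $S_\gamma$ and $S'_\gamma$ be the trees given by their respective normal forms. For $\gamma\in E$, exactly one of these trees has a branch. Put
$$F=\{(\sigma,\gamma):\gamma\in E\text{ and }\sigma\text{ is the table for }(S_\gamma,S'_\gamma)\},\qquad h(\sigma,\gamma)=\pi(\gamma).$$

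For given $u$ and $n$, condition $(\ast)$ involves only $u$ and the finitely many $um$ with $m\le n$. It is therefore a recursive relation of $(u,n,\sigma,\gamma)$, and so $F$ is $\Pi^0_1$. By Steps 1 and 2, $h:F\to X$ is a recursive bijection.

Identify $(\sigma,\gamma)$ with a point $\xi\in\mathcal N$ by listing its coordinates in a fixed recursive order, beginning with $\sigma(\emptyset)$. By Step 2,
$$h(\xi)\in A\iff\xi(0)>0\qquad(\xi\in F).$$

### Step 4. Transport the metric

For $\xi\ne\eta$ in $\mathcal N$, let $p(\xi,\eta)=2^{-n}$, where $n$ is least with $\xi(n)\neq\eta(n)$. Define
$$d_\infty(h(\xi),h(\eta))=p(\xi,\eta)\qquad(\xi,\eta\in F).$$
Since $F$ is closed, $(X,d_\infty)$ is complete and separable. Its topology $\mathcal T_\infty$ contains $\mathcal T$, because $h:F\to(X,d)$ is continuous.

Let $R$ be the tree of finite initial segments of members of $F$, and let $\varepsilon$ be the characteristic function of its set of codes. Since $R$ is $\Sigma^1_1$, the parameter $\varepsilon$ is recursive in $\mathcal O$.

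List $R$ as $s_0,s_1,\dots$ in order of codes. Extend $s_i$ to $\xi_i\in\mathcal N$ by always appending the least number that keeps the sequence in $R$. The points $\xi_i$ lie in the closed set $F$, are dense in it, and are uniformly recursive in $\varepsilon$.

If $\xi_i$ and $\xi_j$ agree on their first $\max(|s_i|,|s_j|)$ entries, then they are equal, because both follow the same rule from there on. So $\varepsilon$ computes the rational number $p(\xi_i,\xi_j)$ exactly from $i$ and $j$. Thus $(h(\xi_i))_i$ is an $\varepsilon$-recursive presentation of $(X,d_\infty)$. This proves **(1)**.

The open $d_\infty$-ball of radius $1$ about $h(\xi_i)$ is $\{h(\xi):\xi\in F,\ \xi(0)=\xi_i(0)\}$. The set $A$ is the union of these balls over the $i$ with $\xi_i(0)>0$, and $X\setminus A$ is the union over the remaining $i$. This proves **(2)**.

### Step 5. Compare the pointclasses

The bijection $h$ is $\varepsilon$-recursive for both metrics on $X$. For $d$ this is Step 3. For $d_\infty$ it follows from $d_\infty(h(\xi),h(\xi_i))=p(\xi,\xi_i)$. By Lemma 2, applied twice,
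$$B\in\Sigma^1_1(\varepsilon,\alpha)\text{ in }(X,d)\iff h^{-1}[B]\in\Sigma^1_1(\varepsilon,\alpha)\iff B\in\Sigma^1_1(\varepsilon,\alpha)\text{ in }(X,d_\infty).$$
Applying this to $B$ and to $X\setminus B$ shows that the two spaces have the same $\Delta^1_1(\varepsilon,\alpha)$ sets. Since $\Delta^1_1(\alpha)\subseteq\Delta^1_1(\varepsilon,\alpha)$, both **(3)** and **(4)** follow. $\blacksquare$

## 4. All Δ¹₁ sets at once

This section is not needed for Theorem 1. Step 2 requires only that the two $\Sigma^1_1$ sets be disjoint, and $\mathcal O$ can decide disjointness. We can therefore attach all tables simultaneously. This recovers Louveau's theorem together with a presentation.

**Theorem 3.** *In Theorem 1, one choice of $\varepsilon$, $d_\infty$ and presentation works for all $\Delta^1_1$ sets $A\subseteq X$. One can take $\mathcal T_\infty$ to be the topology generated by these sets.*

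*Proof.* Apply the normal form to a universal $\Sigma^1_1$ set. This gives uniformly recursive trees $S_{e,\gamma}$ and $S'_{e,\gamma}$ such that every pair of $\Sigma^1_1$ subsets of $\mathcal N$ occurs, for some $e$, as
$$P_e=\{\gamma:S_{e,\gamma}\text{ has a branch}\},\qquad P'_e=\{\gamma:S'_{e,\gamma}\text{ has a branch}\}.$$
The set $D=\{e:P_e\cap P'_e=\emptyset\}$ has $\Sigma^1_1$ complement, so it is recursive in $\mathcal O$.

Let $F$ consist of the tuples $(\gamma,\sigma_0,\sigma_1,\dots)$ such that $\gamma\in E$ and, for each $e$:

* if $e\in D$, then $\sigma_e$ is the table for $(S_{e,\gamma},S'_{e,\gamma})$;
* if $e\notin D$, then $\sigma_e$ is identically $0$.

List the coordinates in a recursive order, so that $F$ is a closed subset of $\mathcal N$. Each $\gamma\in E$ belongs to exactly one tuple. Hence $h(\gamma,\sigma_0,\dots)=\pi(\gamma)$ is a recursive bijection from $F$ onto $X$. Define $R$, $\varepsilon$ and $d_\infty$ as in Step 4.

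We check that $\varepsilon$ is recursive in $\mathcal O$. A finite sequence $s$ specifies values of $\sigma_e$ only for $e$ in a finite set $I_s$. Let $C_s$ be the set of $\gamma\in E$ whose tuple extends $s$. Then $\gamma\in C_s$ if and only if $\gamma\in E$ and there exist functions $(\sigma_e)_{e\in I_s}$ that satisfy their defining conditions and, together with $\gamma$, agree with $s$. This is a $\Sigma^1_1$ condition, uniformly in $s$ and the finite set $D\cap I_s$. So $\mathcal O$ can first compute $D\cap I_s$ and then decide whether $C_s\ne\emptyset$, that is, whether $s\in R$.

The set $F$ is the set of branches of $R$, so it is $\Pi^0_1(\varepsilon)$. The proofs of (1), (3), (4) and $\mathcal T\subseteq\mathcal T_\infty$ now apply unchanged.

For (2), given $A$, choose $e$ with $P_e=\pi^{-1}[A]$ and $P'_e=\pi^{-1}[X\setminus A]$. Then $e\in D$. If $\sigma_e(\emptyset)$ is coordinate $j$, then $h(\xi)\in A$ if and only if $\xi(j)>0$. Argue as in Step 4, with balls of radius $2^{-j}$.

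Thus every $\Delta^1_1$ set is $\mathcal T_\infty$-open. Conversely, the sets $\pi[C_s]$ form a basis of $\mathcal T_\infty$. Each $C_s$ is $\Sigma^1_1$. So is $E\setminus C_s$: since tables are unique, it is defined by replacing "agree with $s$" by "do not agree with $s$" above. By Lemma 2, each $\pi[C_s]$ is $\Delta^1_1$ in $(X,d)$. $\blacksquare$
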